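\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{propn}{\sc Proposition}[section]
\newtheorem{thm}[propn]{\sc Theorem}
\newtheorem{lemma}[propn]{\sc Lemma}
\newtheorem{cor}[propn]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[propn]{\sc Example}
\theoremstyle{remark}
\newtheorem*{rem}{\sc Remark}
\newtheorem*{rems}{\sc Remarks}

\newcommand{\Al}{\mathsf{A}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Til}{\mathsf{T}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\khat}{{\widehat{\noise}}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Step}{\mathbb{S}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pg}{\mathcal{P}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Rx}{\mathcal{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\CE}{\mathbb{E}}
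\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\aot}{\mathbin{\underline{\otimes}}}
\newcommand{\otm}{\otimes_{\mathrm{M}}}
\newcommand{\oth}{\otimes_{\mathrm{h}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\fsubset}{\subset\subset}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ket}[1]{\vert #1 \rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
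\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicativity of quantum stochastic cocycles]
{Multiplicativity of quantum stochastic cocycles \\ with unbounded generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81S25, 46L53; Secondary 46L07, 47D06, 82C10}
\keywords{Quantum stochastic flow, structure map, Evans--Hudson dilation,
Haagerup tensor product, explosion, Lieb--Robinson bound, quantum exclusion
process}

\begin{abstract}
Lindsay and Wills showed that an unbounded structure map on a $C^*$-algebra
generates a completely positive quantum stochastic cocycle, under hypotheses of
Hille--Yosida type. Whether this cocycle is a flow, that is ${}^*$-homomorphic,
was left open, even for their main example. We give a necessary and sufficient
condition in terms of a two-point generator built from the structure map. For
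multiplier-valued structure maps, a single range condition on the Haagerup tensor
square of the algebra suffices. It follows that every quantum spin or fermion
system satisfying a summability condition of Liggett type has an Evans--Hudson
dilation. Long-range terms, quasi-local jump operators and linearly growing rates
are allowed, and the growth exponent is optimal. The quantum exclusion cocycle of
Lindsay and Wills is a flow precisely when the classical exclusion process with
finitely many particles does not explode. An example on the CAR algebra shows that
the hypotheses of their generation theorem do not force multiplicativity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A quantum Markov semigroup on a $C^*$-algebra $\Al$ is realised as a quantum
stochastic process driven by white noise when the Evans--Hudson equation
\begin{equation}\label{QSDE}
\mathrm{d}k_t = k_t \cdot \mathrm{d}\La_\phi(t), \qquad k_0(a) = a \ot I,
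\end{equation}
has a unital ${}^*$-homomorphic solution, or \emph{flow}, whose vacuum expectation
is that semigroup. The quantum It\^o formula imposes algebraic relations on the
coefficient, which say that $\phi$ is a \emph{structure map}. For unbounded
structure maps Lindsay and Wills, developing an idea of Accardi and Kozyrev
(\cite{AK}), found semigroup hypotheses under which~\eqref{QSDE} has a unique
solution, and showed that it is a completely positive cocycle (\cite{LW}).
Semigroup theory thus settles existence and positivity. The subject of this paper
is the remaining property, multiplicativity.

For bounded coefficients multiplicativity was analysed in~\cite{Evans}
and~\cite{LWhom}. Flows with unbounded coefficients were constructed
in~\cite{FaS}, \cite{GSS} and~\cite{BW1} from growth estimates on iterates of the
structure map. These cover a class of Matsui's semigroups on UHF algebras
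(\cite{Matsui}), and the quantum exclusion process of~\cite{Reb} under a symmetry
condition on the amplitudes. For the asymmetric exclusion cocycles of~\cite{LW}
and~\cite{BW2} the question is recorded as open in Remark~5.3 of~\cite{BW2}. A
general sufficient condition for tracial algebras is stated in~\cite{DGS}; we
explain in Section~\ref{sec: explosion} why it needs a further hypothesis.

Our main results are these. Theorem~\ref{thm: general} gives a necessary and
sufficient condition for any of the cocycles of Lindsay and Wills, with separable
noise, to be a flow. When $\phi$ is multiplier-valued, as it is for
finite-dimensional noise and for lattice systems, Theorem~\ref{thm: main} reduces
multiplicativity in all representations to one condition on the first column
$(\Lb,\de)$ of $\phi$. In particular the cocycle is a flow whenever the
\emph{two-point generator}
\[
\G = \Lb \ot \id + \id \ot \Lb + \sum\nolimits_i \de_i^\dagger \ot \de_i
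\]
is a pregenerator on the Haagerup tensor product $\Al \oth \Al$. Multiplicativity
thereby becomes a generation problem of the same kind as existence.
Theorem~\ref{thm: lattice} solves this problem for general quantum lattice
systems. It gives the flow, its approximation by finite-volume flows, and a
Lieb--Robinson bound. Theorem~\ref{thm: counter} shows that the hypotheses
of~\cite{LW} do not imply multiplicativity. Theorems~\ref{thm: excl1}
and~\ref{thm: excl2} settle the question for the exclusion process.

Several of the ideas have antecedents. The expression $\G$ is a noncommutative form
of the generator of the two-point motion of a stochastic flow. Le Jan and Raimond
(\cite{LeR}) use that motion, with chaos expansions going back to~\cite{VeK}, to
distinguish flows of maps from flows of kernels. The same expression is used
in~\cite{DGS} on the projective tensor square of a tracial $L^2$-space. Our
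minimality argument is modelled on Feller's explosion test and its versions for
quantum dynamical semigroups and operator cocycles (\cite{Davies}, \cite{Mohari},
\cite{Fagnola}). The locality estimate of Lemma~\ref{lemma: Liggett} adapts those
for classical particle systems (\cite{Liggett}) and for Lindblad dynamics
(\cite{NVZ}); linear growth conditions appear in~\cite{BrK} and~\cite{TWW}.
Locality estimates for dilations of geometrically local Lindbladians on finite
lattices have recently been obtained by other methods, for the purposes of quantum
simulation (\cite{TYM}, \cite{SWYZ}). The advantage of the Haagerup norm is that
$\G$ is always dissipative for it and inherits the locality of $\Lb$. No trace,
symmetry or estimate on iterates is then needed.

Sections~\ref{sec: forms} and~\ref{sec: defect} introduce the two-point generator
and relate it to the failure of multiplicativity. The criteria are proved in
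Section~\ref{sec: mult} and applied to lattice systems in
Section~\ref{sec: lattice}. Section~\ref{sec: explosion} contains the
counterexamples, and Section~\ref{sec: exclusion} treats the exclusion process.

\subsection{Notation}

We follow~\cite{LW}. Inner products are linear on the right, $\aot$ and $\ot$ are
the algebraic and spatial tensor products, $E_\xi u := u \ot \xi$,
$E^\xi := E_\xi^*$, and $\fsubset$ means `is a finite subset of'. Throughout,
$\Al \subset B(\init)$ is a $C^*$-algebra containing $I_\init$, and $\noise$ is a
separable Hilbert space with orthonormal basis $(d_i)$. Put
$\Til := \{0\} \cup \{d_i\}$, $\khat := \Comp \oplus \noise$ and
$\wh{x} := \binom{1}{x}$. Let $\Delta$ be the projection of $\khat$ onto $\noise$,
and set $\chi(x,y) := \frac12\norm{x}^2 + \frac12\norm{y}^2 - \ip{x}{y}$.

The symmetric Fock space over $L^2(\mathbb{R}_+;\noise)$ is $\Fock$. Its
exponential vectors are $\mathrm{e}(f)$, their normalisations are $\varpi(f)$, and
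$\Om := \varpi(0)$. The Weyl operators satisfy
$W(f)\varpi(g) = e^{-\I\im\ip{f}{g}}\varpi(f+g)$. We write $\Step$ for the set of
compactly supported $\Til$-valued step functions. The vectors $\varpi(g)$ with
$g \in \Step$ are total in $\Fock$ (\cite{Skeide}).

\subsection{Terminology}

A \emph{pregenerator} is an operator whose closure generates a $C_0$-semigroup. We
abbreviate `quantum stochastic' to QS. A \emph{flow} is a unital
${}^*$-homomorphic QS cocycle; it is an \emph{Evans--Hudson dilation} of its
vacuum-expectation semigroup. For the Lumer--Phillips and Trotter--Kato theorems
see Section~3.1 of~\cite{BrR}.

\section{Positive forms and the two-point generator}
\label{sec: forms}

In this section we set up the space on which the two-point generator acts, and
prove that the generator is dissipative there.

\subsection{Columns}

Let $\Kil$ be a Hilbert space with countable orthonormal basis $(e_j)$. The matrix
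space $\Al \otm B(\Kil)$ consists of the operators $Y \in B(\init \ot \Kil)$ with
every $E^{\xi'} Y E_\xi$ in $\Al$. The column space $\Al \otm \ket{\Kil}$ is
defined likewise. A column $X$ has entries $X_j := E^{e_j}X$, and it belongs to
the closed subspace $\Al \ot \ket{\Kil}$ if and only if $\sum X_j^* X_j$ converges
in norm. A hermitian map $\psi$ with values in $\Al \otm B(\Kil)$ is
\emph{multiplier-valued} if $\psi(a)E_\xi \in \Al \ot \ket{\Kil}$ for all $a$ and
$\xi$. Equivalently, its values are multipliers of $\Al \ot K(\Kil)$, where
$K(\Kil)$ denotes the compact operators.

\subsection{Positive forms}

The Haagerup tensor product $\Al \oth \Al$ is the completion of $\Al \aot \Al$ in
the norm
\[
\norm{u} := \inf\Big\{ \Big\|\sum a_j^* a_j\Big\|^{1/2}
\Big\|\sum b_j^* b_j\Big\|^{1/2} : u = \sum a_j^* \ot b_j \Big\}.
\]
If $u \in \Al_0 \aot \Al_0$ for a ${}^*$-closed subspace $\Al_0$, then the infimum
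is attained with $a_j, b_j \in \Al_0$ (\cite{EfR}, Section~9.2). For
$X, Y \in \Al \ot \ket{\Kil}$ the series $X^* \odot Y := \sum X_j^* \ot Y_j$
converges, and its norm is at most $\norm{X}\norm{Y}$. Hence completely bounded
maps $\psi, \psi' : \Al \to \Al \ot \ket{\Kil}$ define an operator
\begin{equation}\label{cb}
\psi^\dagger \odot \psi' : a^* \ot b \mapsto \psi(a)^* \odot \psi'(b)
\quad\text{with}\quad
\norm{\psi^\dagger \odot \psi'} \les \norm{\psi}_{\mathrm{cb}}\norm{\psi'}_{\mathrm{cb}}.
\end{equation}
Here $\psi^\dagger(a) := \psi(a^*)^*$.

Write $\be[a] := \be(a,a)$ for a sesquilinear form $\be$ on $\Al$. We call $\be$ a
\emph{positive form} if there is a constant $C$ such that
\[
0 \les \sum \be[a_j] \les C \Big\|\sum a_j^* a_j\Big\|
\]
for all finite families $(a_j)$. The least such $C$ is denoted $\norm{\be}$. By the
Cauchy--Schwarz inequality, $a^* \ot b \mapsto \be(a,b)$ then extends to a
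functional of norm $\norm{\be}$ on $\Al \oth \Al$, which we also call $\be$. Each
positive functional $\om$ on $\Al$ gives a positive form
$\wt{\om}(a,b) := \om(a^*b)$.

Let $a \mapsto [a] \in \Hil_\be$ be the separated completion of $\Al$ for a
positive form $\be$. For $X \in \Al \otm \ket{\Kil}$ set
$[X] := \sum [X_j] \ot e_j \in \Hil_\be \ot \Kil$. Then
$\norm{[X]}^2 \les \norm{\be}\norm{X}^2$ and $E^\xi[X] = [E^\xi X]$ for all $\xi$.
Therefore
\[
\be(X,Y) := \ip{[X]}{[Y]} = \sum\nolimits_j \be(X_j,Y_j)
\]
does not depend on the basis.

\subsection{Structure maps}

A \emph{structure map} is a linear map $\phi : \Al_0 \to \Al \otm B(\khat)$, on a
dense unital ${}^*$-subalgebra $\Al_0$ of $\Al$, such that $\phi^\dagger = \phi$,
$\phi(1) = 0$ and
\[
\phi(ab) = \phi(a)(b \ot I) + (a \ot I)\phi(b) + \phi(a)\Delta\phi(b).
\]
For $x, y \in \Til$ put
\[
\phi_{x,y} := E^{\wh{x}}\phi(\cdot)E_{\wh{y}} - \chi(x,y)\id, \qquad
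\Lb^y := \phi_{y,y}, \qquad
\de^y := \Delta\phi(\cdot)E_{\wh{y}}, \qquad
\de^y_i := E^{d_i}\de^y.
\]
\emph{Here and below, a superscript $y = 0$ is omitted.} The structure relation
gives
\begin{equation}\label{carre}
\Lb^y(a^*b) = \Lb^y(a)^*b + a^*\Lb^y(b) + \de^y(a)^*\de^y(b).
\end{equation}
For a positive form $\be$, define a sesquilinear form on $\Al_0$ by
\[
(\be\G^y)(a,b) := \be(\Lb^y a, b) + \be(a, \Lb^y b) + \be(\de^y a, \de^y b).
\]
If $\phi$ is multiplier-valued then $\be\G^y$ is the composition of the functional
$\be$ with the \emph{two-point generator}
\[
\G^y : \Al_0 \aot \Al_0 \to \Al \oth \Al, \qquad
a^* \ot b \mapsto \Lb^y(a)^* \ot b + a^* \ot \Lb^y(b) + \de^y(a)^* \odot \de^y(b).
\]

\begin{lemma}\label{lemma: diss}
Let $\phi$ be a multiplier-valued structure map such that $\Lb$ extends to the
generator of a contractive $C_0$-semigroup. Then $\G$ is dissipative on
$\Al \oth \Al$.
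\end{lemma}

\begin{proof}
Let $u = \sum a_j^* \ot b_j$ be a norm-attaining representation with
$a_j, b_j \in \Al_0$. Define columns
$C_\ep(a) := \binom{a + \ep\Lb a}{\sqrt{\ep}\,\de a}$, and put
$p := \sum a_j^* a_j$. By~\eqref{carre},
\[
\Big\|\sum C_\ep(a_j)^* C_\ep(a_j)\Big\| = \norm{p + \ep\Lb p} + O(\ep^2)
\les \norm{p} + o(\ep),
\]
and similarly for the $b_j$. Since
$\sum C_\ep(a_j)^* \odot C_\ep(b_j) = u + \ep\G u + O(\ep^2)$, we obtain
$\norm{u + \ep\G u} \les \norm{u} + o(\ep)$ as $\ep \downarrow 0$. Thus
$\re f(\G u) \les 0$ for every norming functional $f$ of $u$.
\end{proof}

\section{QS cocycles and their defect}
\label{sec: defect}

We now measure the failure of multiplicativity by a positive form, and compute this
form from the two-point generator.

\subsection{Cocycles}

In this paper a \emph{cocycle} is an adapted family of unital completely positive
maps $k_t : \Al \to \Al \otm B(\Fock)$ with $k_0(a) = a \ot I$ and
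\begin{equation}\label{cocycle}
E^{\xi' \ot \zeta'} k_{r+t}(a) E_{\xi \ot \zeta}
= E^{\xi'} k_r\big(E^{\zeta'} k_t(a) E_\zeta\big) E_\xi,
\qquad \xi, \xi' \in \Fock_{[0,r[},\ \zeta, \zeta' \in \Fock,
\end{equation}
where the shift identifies $\Fock$ with $\Fock_{[0,r[} \ot \Fock$. Its associated
semigroups are
$\Pg^{x,y}_t := E^{\varpi(x_{[0,t[})} k_t(\cdot) E_{\varpi(y_{[0,t[})}$.

We say that $k$ \emph{solves}~\eqref{QSDE} if, for all $x, y \in \Til$,
$\Pg^{x,y}$ is a $C_0$-semigroup whose generator extends $\phi_{x,y}$. For a
cocycle this is the usual notion of weak solution, tested on the vectors
$\varpi(g)$ with $g \in \Step$. We say that $\phi$ \emph{generates} $k$ if, in
addition, $\Al_0$ is a core for each of these generators.

\begin{thm}[\cite{LW}, Theorem~7.4]\label{thm: LW}
Let $\phi$ be a structure map. Suppose that each $\mathrm{M}_n(\Al_0)$ contains the
positive square roots of its positive elements, and that $\phi_{x,y}$ is a
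pregenerator for all $x, y \in \Til$. Then $\phi$ generates a cocycle, and this is
the only cocycle that solves~\eqref{QSDE}.
\end{thm}

\emph{For the rest of this section} $k$ is a cocycle that solves~\eqref{QSDE} for a
structure map $\phi$. For $g \in \Step$, or $g$ a constant $y \in \Til$, set
\[
T^g_t := E^{\varpi(g_{[0,t[})} k_t(\cdot) E_{\varpi(g_{[0,t[})}
\quad\text{and}\quad
V^g_t := \big(I \ot W(g_{[0,t[})\big)^* k_t(\cdot) E_{\varpi(g_{[0,t[})}.
\]
Thus $V^g_t$ maps $\Al$ into $\Al \otm \ket{\Fock}$, $E^\Om V^g_t = T^g_t$ and
$T^y = \Pg^{y,y}$. The Schwarz inequality and~\eqref{cocycle} give
\begin{equation}\label{V}
V^g_t(a)^* V^g_t(a) \les T^g_t(a^*a), \qquad
V^g_{r+t} = (V^g_r \otm \id) \circ V^y_t \ \text{ if } g = y \text{ on } [r,r+t[,
\end{equation}
where the contraction $V^g_r \otm \id$ applies $V^g_r$ to each entry of a column.
Consequently
\[
\norm{V^y_{r+t}a - V^y_r a}^2 \les \norm{V^y_t a - a \ot \ket{\Om}}^2
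\les \norm{T^y_t(a^*a) - T^y_t(a)^*a - a^*T^y_t(a) + a^*a},
\]
so $t \mapsto V^y_t a$ is norm continuous.

Let $Q_n$ be the projection of $\Fock$ onto the vectors with fewer than $n$
particles, so that $Q_0 = 0$ and $Q_\infty = I$.

\begin{lemma}\label{lemma: Ito}
Let $\be$ be a positive form and let $y \in \Til$. For $0 \les n \les \infty$ set
$\be^n_t(a,b) := \be(Q_n V^y_t a, Q_n V^y_t b)$. These are positive forms of norm
at most $\norm{\be}$, pointwise continuous in $t$, and
$\be^n_t[a] \uparrow \be^\infty_t[a]$. For $a, b \in \Al_0$ and
$0 \les n \les \infty$,
\begin{equation}\label{Ito}
\be^{n+1}_t(a,b) = \be(a,b) + \int_0^t \big\{ \be^{n+1}_s(\Lb^y a, b)
+ \be^{n+1}_s(a, \Lb^y b) + \be^n_s(\de^y a, \de^y b) \big\} \rd s.
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from~\eqref{V} and the continuity just noted. Put
$v_t(a) := [V^y_t a] \in \Hil_\be \ot \Fock$, and identify $\Fock$ with the
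$L^2$-space of independent Brownian motions $(B^i)$. Each $v(a)$ is then an
adapted, mean-square continuous, $\Hil_\be$-valued process, and
$\sum_i \norm{v_s(\de^y_i a)}^2 \les \norm{\be}\norm{\de^y a}^2$ for $a \in \Al_0$.
We claim that
\begin{equation}\label{SDE}
v_t(a) = [a] \ot \Om + \int_0^t v_s(\Lb^y a) \rd s
+ \sum\nolimits_i \int_0^t v_s(\de^y_i a) \rd B^i_s.
\end{equation}
For $x \in \Til$ the Weyl relations give
$E^{\mathrm{e}((x-y)_{[0,s[})} V^y_s = e^{s\chi(x,y)}\Pg^{x,y}_s$. This is a
$C_0$-semigroup whose generator extends $\Lb^y + E^{x-y}\de^y$. Let
$f = (g-y)_{[0,t[}$ with $g \in \Step$. By~\eqref{V}, $E^{\mathrm{e}(f)}V^y_s$ is
an ordered product of such semigroups for $s \les t$, whence
\[
E^{\mathrm{e}(f)}V^y_t a = a + \int_0^t E^{\mathrm{e}(f)} V^y_s
\big(\Lb^y a + E^{f(s)}\de^y a\big) \rd s.
\]
This says that the two sides of~\eqref{SDE} have the same image under
$E^{\mathrm{e}(f)}$. These vectors $\mathrm{e}(f)$ are total in $\Fock_{[0,t[}$,
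being nonzero multiples of $W(y_{[0,t[})^*\varpi(g_{[0,t[})$, so the claim holds.

Now apply $Q_{n+1}$ to~\eqref{SDE}, noting that
$Q_{n+1}\int z_s \rd B^i_s = \int Q_n z_s \rd B^i_s$. It\^o's product formula
gives~\eqref{Ito}.
\end{proof}

\subsection{The defect}

For a state $\om$ on $\Al$ define the \emph{defect}
\[
D^g_{\om,t}(a,b) := \om\big(T^g_t(a^*b)\big) - \wt{\om}(V^g_t a, V^g_t b).
\]
By~\eqref{V} this is a positive form of norm at most one. If $\om_u$ is the state
of a unit vector $u \in \init$, and $\zeta = u \ot \varpi(g)$, then
\begin{equation}\label{vector}
D^g_{\om_u,t}[a] = \ip{\zeta}{\big(k_t(a^*a) - k_t(a)^*k_t(a)\big)\zeta}.
\end{equation}
The operator on the right is positive and the vectors $\zeta$ are total. By
polarisation, $k$ is therefore a flow if and only if all the forms
$D^g_{\om_u,t}$ vanish. If $g = y$ on $[r,r+t[$ then~\eqref{V} yields the chain
rule
\begin{equation}\label{chain}
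D^g_{\om,r+t}[a] = D^y_{\om T^g_r,\,t}[a] + D^g_{\om,r}[V^y_t a].
\end{equation}

Set $R^y := \int_0^\infty e^{-t} T^y_t \rd t$. We call the positive form
$\mu^y_\om(a,b) := \om R^y(a^*b)$ the \emph{potential} of $\om$.

\begin{propn}\label{propn: least}
Suppose that $\phi$ generates $k$. Then, for each state $\om$ and $y \in \Til$,
\[
\ga^y_\om := \mu^y_\om - \int_0^\infty e^{-t} D^y_{\om,t} \rd t
\]
is the least positive form $\ga$ such that $\ga - \ga\G^y = \wt{\om}$ on $\Al_0$.
\end{propn}

\begin{proof}
Take $\be = \wt{\om}$ in Lemma~\ref{lemma: Ito} and set
$\ga_n := \int_0^\infty e^{-t}\be^n_t \rd t$. Then $\ga_0 = 0$,
$\ga_n \uparrow \ga_\infty = \ga^y_\om$, and~\eqref{Ito} becomes
\[
\ga_{n+1}[a] - 2\re\ga_{n+1}(a, \Lb^y a) = \om(a^*a) + \ga_n[\de^y a],
\qquad a \in \Al_0.
\]
The case $n = \infty$ says that $\ga^y_\om$ is a solution. Let $\ga$ be any
positive solution, and suppose that $\ga \ges \ga_n$. The bounded hermitian form
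$\nu := \ga - \ga_{n+1}$ satisfies
\[
\nu[a] - 2\re\nu(a, \Lb^y a) = \ga[\de^y a] - \ga_n[\de^y a] \ges 0,
\qquad a \in \Al_0.
\]
As $\Al_0$ is a core, the left side is nonnegative on the whole domain of the
generator of $T^y$. For $a$ in that domain, $e^{-t}\nu[T^y_t a]$ is therefore
nonincreasing. It tends to zero, so $\nu[a] \ges 0$. By density
$\ga \ges \ga_{n+1}$, and induction completes the proof.
\end{proof}

\section{From completely positive cocycle to flow}
\label{sec: mult}

In this section $\phi$ is a structure map that generates a cocycle $k$, as in
Theorem~\ref{thm: LW}. Call a state \emph{reachable} if it has the form
$\om_u T^g_r$ for some unit vector $u \in \init$, $g \in \Step$ and $r \ges 0$.

\begin{thm}\label{thm: general}
For a state $\om$ and $y \in \Til$, the defect $D^y_{\om,t}$ vanishes for all $t$
if and only if both of the following hold.
\begin{itemize}
\item[(a)] $\mu^y_\om[\de^y a] = \om R^y\big(\de^y(a)^*\de^y(a)\big)$ for all
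$a \in \Al_0$.
\item[(b)] The only positive form $\be \les \mu^y_\om$ with $\be\G^y = \be$ on
$\Al_0$ is zero.
\end{itemize}
The cocycle $k$ is a flow if and only if \textup{(a)} and \textup{(b)} hold for all
$y \in \Til$ and all reachable states~$\om$. Condition~\textup{(a)} is automatic
when $\phi$ is multiplier-valued.
\end{thm}

\begin{proof}
Write $\mu$ and $\ga$ for $\mu^y_\om$ and $\ga^y_\om$. Since the defect is positive
and continuous in $t$, it vanishes identically if and only if $\ga = \mu$.
By~\eqref{carre}, $\de^y(a)^*\de^y(a)$ lies in $\Al$, and~(a) is equivalent to
$\mu - \mu\G^y = \wt{\om}$.

If $\ga = \mu$ then~(a) holds, by Proposition~\ref{propn: least}. For $\be$ as
in~(b), $\mu - \be$ is then a positive solution of the same equation. Minimality
gives $\mu - \be \ges \mu$, so $\be = 0$. Conversely, if~(a) holds then
$\be := \mu - \ga$ satisfies $0 \les \be \les \mu$ and $\be\G^y = \be$, so~(b)
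gives $\ga = \mu$.

If $k$ is a flow then the left side of~\eqref{chain} vanishes for vector states.
Both terms on the right are nonnegative, so $D^y_{\om,t} = 0$ for all reachable
$\om$. The converse follows from~\eqref{chain} by induction on the number of steps
of $g$. Finally, if $\phi$ is multiplier-valued then
$\sum_i \de^y_i(a)^*\de^y_i(a)$ converges in norm, which gives~(a).
\end{proof}

We next show that, for multiplier-valued $\phi$, the case $y = 0$ controls all the
others. For $y = d_i$ and $\ep > 0$, put $\xi_\ep := \varpi(y_{[0,\ep[}) - \Om$ and
\[
\pi^y_\ep := \ep^{-1} E^{\xi_\ep} k_\ep(\cdot) E_{\xi_\ep}
= \ep^{-1}\big(\Pg^{y,y}_\ep - \Pg^{y,0}_\ep - \Pg^{0,y}_\ep + \Pg^{0,0}_\ep\big).
\]
These are completely positive contractions, since
$\norm{\xi_\ep}^2 = 2 - 2e^{-\ep/2} \les \ep$. As $\ep \to 0$ they converge on
$\Al_0$ to $\id + E^y\phi(\cdot)E_y$, where $y$ is viewed as a vector in
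$\noise \subset \khat$. They therefore converge pointwise on $\Al$ to a unital
completely positive map $\pi^y$.

\begin{propn}\label{propn: vacuum}
Suppose that $\phi$ is multiplier-valued. Let $\Sigma$ be a set of states that is
closed under composition with all the maps $T^y_t$ \textup{(}$y \in \Til$\textup{)}
and $\pi^{d_i}$. If $D_{\om,t} = 0$ for all $\om \in \Sigma$ and $t \ges 0$, then
$D^g_{\om,t} = 0$ for all $\om \in \Sigma$, $t \ges 0$ and $g \in \Step$.
\end{propn}

\begin{proof}
By~\eqref{chain} it suffices to treat a constant function $y = d_i$. We first make
two short-time estimates. Let $\om \in \Sigma$ and $b \in \Al$. The quadratic form
\[
q(\xi) := \om\big(E^\xi k_\ep(b^*b) E_\xi\big) - \wt{\om}[k_\ep(b)E_\xi],
\qquad \xi \in \Fock,
\]
is nonnegative, and $q(\Om) = D_{\om,\ep}[b] = 0$. By the Cauchy--Schwarz
inequality $q(\Om + \xi_\ep) = q(\xi_\ep)$. Hence
\begin{equation}\label{Oep}
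D^y_{\om,\ep}[b] \les \ep\,\om\pi^y_\ep(b^*b) \les \ep\norm{b}^2.
\end{equation}
By polarisation, density and the bound $\norm{D^y_{\om,\ep}} \les 1$, it follows
that $\sup_{\om \in \Sigma}\abs{D^y_{\om,\ep}(u)} \to 0$ as $\ep \to 0$, for every
$u \in \Al \oth \Al$. For $b \in \Al_0$, \eqref{carre} and~\eqref{Ito} give
\[
D^y_{\om,\ep}[b] = \int_0^\ep D^y_{\om,s}\big(\G^y(b^* \ot b)\big) \rd s,
\]
and so
\begin{equation}\label{oep}
\sup\nolimits_{\om \in \Sigma} \ep^{-1} D^y_{\om,\ep}[b] \to 0
\quad\text{as } \ep \to 0.
\end{equation}
The square root of this supremum is a seminorm in $b$, dominated by $\norm{b}$ in
view of~\eqref{Oep}. Thus~\eqref{oep} holds for all $b \in \Al$, uniformly on
compact sets.

Now fix $a \in \Al$, $t > 0$ and $J \in \Nat$. Let $x_j(s)$ be the entries of
$V^y_s a$ in a fixed orthonormal basis of $\Fock$, and set
\[
r_J(s) := T^y_s(a^*a) - \sum\nolimits_{j \les J} x_j(s)^* x_j(s).
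\]
These functions are norm continuous, and $r_J(s)$ dominates every finite sum of
terms $x_j(s)^*x_j(s)$ with $j > J$. Put $\om_s := \om T^y_s$ and $\ep := t/N$.
Iterating~\eqref{chain},
\[
D^y_{\om,t}[a] = \sum_{l=0}^{N-1} \sum_j
D^y_{\om_{l\ep},\ep}\big[x_j(t - (l+1)\ep)\big].
\]
By~\eqref{oep}, the total contribution of the indices $j \les J$ tends to zero as
$N \to \infty$. By~\eqref{Oep}, the other indices contribute at most
\[
\ep\sum_{l=0}^{N-1} \om_{l\ep}\,\pi^y_\ep\big(r_J(t - (l+1)\ep)\big).
\]
This tends to $\int_0^t \om_s\pi^y(r_J(t-s)) \rd s$, because
$\pi^y_\ep \to \pi^y$ uniformly on the compact set $r_J([0,t])$. Letting
$J \to \infty$, we obtain
\[
D^y_{\om,t}[a] \les \int_0^t D^y_{\om_s\pi^y,\,t-s}[a] \rd s.
\]
As $\om_s\pi^y \in \Sigma$, induction gives
$D^y_{\om,t}[a] \les \norm{a}^2 t^n/n!$ for all $n$.
\end{proof}

\begin{thm}\label{thm: main}
Let $k$ be the cocycle generated by a multiplier-valued structure map $\phi$. Then
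the following are equivalent.
\begin{itemize}
\item[(i)] $k$ is a multiplier-valued flow.
\item[(ii)] $D_{\om,t} = 0$ for every state $\om$ and $t \ges 0$.
\item[(iii)] No nonzero positive form $\be$ with $\be\G = \be$ is dominated by a
potential $\mu_\om$.
\end{itemize}
They hold whenever $\id - \G$ has dense range in $\Al \oth \Al$, equivalently
whenever $\G$ is a pregenerator.
\end{thm}

\begin{proof}
Conditions~(ii) and~(iii) are equivalent by Theorem~\ref{thm: general}. If~(i)
holds then the entries $x_j$ of $V_t a$ satisfy
$\sum x_j^*x_j = V_t(a)^*V_t(a) = T_t(a^*a)$ with convergence in norm, which
gives~(ii).

Assume~(ii). Applying Proposition~\ref{propn: vacuum} to the set of all states, we
see that every defect $D^g_{\om,t}$ vanishes. In particular $k$ is a flow.
Moreover, for the entries $x_j$ of $V^g_t a$, the partial sums of $\sum x_j^*x_j$
increase to $T^g_t(a^*a)$ pointwise on the state space. By Dini's theorem they
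converge in norm. Thus $k_t(a)E_\xi \in \Al \ot \ket{\Fock}$ for $\xi = \varpi(g)$,
and so for all $\xi$. This proves~(i).

A form $\be$ with $\be\G = \be$ annihilates the range of $\id - \G$, so density of
that range implies~(iii). The last equivalence follows from
Lemma~\ref{lemma: diss} and the Lumer--Phillips theorem.
\end{proof}

\begin{rems}
Condition~(iii) involves neither the gauge part of $\phi$ nor the way in which
$\Al$ acts on $\init$. In the universal representation every state is a vector
state, so~(i) says that $k$ is multiplicative in every faithful representation of
$\Al$. The range condition is shown only to be sufficient; we do not know whether
it is necessary.
\end{rems}

\section{Flows for quantum lattice systems}
\label{sec: lattice}

In this section we verify the range condition for interacting systems on a
countable set of sites $\Rx$. The letters $X$, $Y$ and $Z$ denote nonempty finite
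subsets of $\Rx$, and $\La \uparrow \Rx$ refers to an exhaustion by finite sets.

\subsection{Interactions}

Let $(\Al_S)_{S \subset \Rx}$ be an increasing family of unital $C^*$-subalgebras
of $\Al$ such that $\Al_0 := \bigcup_{S \fsubset \Rx}\Al_S$ is dense. We assume
that there are commuting conditional expectations $\CE_r$ onto
$\Al_{\Rx \setminus \{r\}}$ such that $\prod_{r \in Z}\CE_r$ maps into
$\Al_{\Rx \setminus Z}$. Slice maps provide these for spin systems, and for any
spatial tensor product of unital $C^*$-algebras. The trace-preserving expectations
provide them for the CAR algebra (\cite{ArM}). A map on $\Al$ is \emph{localised
in} $Z$ if it vanishes on $\Al_{\Rx \setminus Z}$ and leaves $\Al_S$ invariant for
all $S \supset Z$.

An \emph{interaction} consists of the following data.
\begin{itemize}
\item[(1)] Self-adjoint elements $H_Z \in \Al_Z$ commuting with
$\Al_{\Rx \setminus Z}$.
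\item[(2)] For each $q$ in a countable set, a finite-dimensional Hilbert space
$\noise_q$, a unital ${}^*$-homomorphism $\pi_q : \Al \to \Al \ot B(\noise_q)$ and
columns $L_{q,X} \in \Al_X \ot \ket{\noise_q}$, such that the entries of
$\de_{q,X} : a \mapsto \pi_q(a)L_{q,X} - L_{q,X}a$ are localised in $X$.
\end{itemize}
We require that $\sum_{Z \ni r} w_Z < \infty$ for each site $r$, where
\[
w_Z := \norm{H_Z} + \sum_q \sum_{X \cup Y = Z} \norm{L_{q,X}}\norm{L_{q,Y}}.
\]
Localisation is automatic for spin systems when $\pi_q$ is the ampliation. For
fermions one takes the ampliation if the $L_{q,X}$ are even, and the ampliated
parity automorphism if they are odd.

Put $\noise := \bigoplus \noise_q$, with a basis made up of bases of the
$\noise_q$, and $\pi := \bigoplus \pi_q$. For $\La \fsubset \Rx$ let
$H^\La := \sum_{Z \subset \La} H_Z$, and let $L^\La \in \Al \ot \ket{\noise}$ have
components $\sum_{X \subset \La} L_{q,X}$. Set
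\begin{align*}
\de^\La(a) &:= \pi(a)L^\La - L^\La a, \\
\Lb^\La(a) &:= \I[H^\La, a] + L^{\La*}\pi(a)L^\La
- \tfrac12\big(L^{\La*}L^\La a + aL^{\La*}L^\La\big).
\end{align*}
These maps form the first column of a bounded multiplier-valued structure map
$\phi^\La$, whose lower right corner is $a \mapsto \pi(a) - a \ot I$. We have
$\Lb^\La = \sum_{Z \subset \La}\Lb_Z$, and the two-point generator of $\phi^\La$ is
$\sum_{Z \subset \La}\G_Z$, where
\begin{align*}
\Lb_Z(a) &:= \I[H_Z, a] + \tfrac12\sum_q\sum_{X \cup Y = Z}
\big(L_{q,X}^*\de_{q,Y}(a) + \de_{q,X}^\dagger(a)L_{q,Y}\big), \\
\G_Z &:= \Lb_Z \ot \id + \id \ot \Lb_Z
+ \sum_q\sum_{X \cup Y = Z} \de_{q,X}^\dagger \odot \de_{q,Y}.
\end{align*}
Each $\Lb_Z$ is localised in $Z$. Since
$\norm{\de_{q,X}}_{\mathrm{cb}} \les 2\norm{L_{q,X}}$, \eqref{cb} gives
\begin{equation}\label{norms}
\norm{\Lb_Z}_{\mathrm{cb}} \les 2w_Z \quad\text{and}\quad \norm{\G_Z} \les 8w_Z.
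\end{equation}

If $L_{q,X} \neq 0$ and $r \in X$ then
$\norm{L_{q,X}}\sum_Y\norm{L_{q,Y}} \les \sum_{Z \ni r} w_Z$. So each
$\de_q := \sum_X \de_{q,X}$ is bounded. For $a \in \Al_S$ with $S$ finite, let
$\de(a)$ have components $\de_q(a)$ and let $\Lb(a) := \sum_Z \Lb_Z(a)$. This series
converges absolutely, and
\[
\norm{\de(a) - \de^\La(a)}^2 \les 4\norm{a}^2
\sum_{Z \cap S \neq \emptyset,\ Z \not\subset \La} w_Z \to 0
\quad\text{as } \La \uparrow \Rx.
\]
Thus $\phi^\La$ converges in norm, pointwise on $\Al_0$, to a multiplier-valued
structure map $\phi$. The operator $\Lb$ is dissipative, being a pointwise limit of
dissipative operators. Each $\phi_{x,y} - \Lb$ is bounded, and each
$\mathrm{M}_n(\Al_0)$ is a union of $C^*$-algebras. \emph{Therefore
Theorem~\textup{\ref{thm: LW}} applies to $\phi$ as soon as $\Lb$ is a
pregenerator.}

\subsection{Generation}

Define a symmetric matrix by
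\[
\Gamma_{rs} := \sum\big\{ w_Z : r, s \in Z,\ \#Z \ges 2 \big\}.
\]
Our hypothesis is that, for some function $\ell : \Rx \to [1,\infty[$ and constant
$K > 0$,
\begin{equation}\label{L}
\sum\nolimits_s \Gamma_{rs}\,e^{\abs{\ell(r) - \ell(s)}} \les K\ell(r),
\qquad r \in \Rx.
\end{equation}
For constant $\ell$ this is the Liggett-type condition
$\sup_r \sum_{Z \ni r,\,\#Z \ges 2} \#Z\,w_Z < \infty$. On $\Int^d$, the choice
$\ell(r) = 1 + \abs{r}$ covers finite-range interactions whose strength grows
linearly. There is no restriction on the single-site weights $w_{\{r\}}$. Matrix
exponentials below are defined by their power series, with entries in
$[0,\infty]$.

\begin{lemma}\label{lemma: Liggett}
Assume~\eqref{L}. Let $(\X_S)_{S \subset \Rx}$ be an increasing family of closed
subspaces of a Banach space $\X$, with $\X_0 := \bigcup_{S \fsubset \Rx}\X_S$
dense. Let $P_r$ be commuting contractions such that $P_r$ fixes
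$\X_{\Rx \setminus \{r\}}$ pointwise and $\prod_{r \in Z}P_r$ maps into
$\X_{\Rx \setminus Z}$. Let $G_Z$ be operators, localised in $Z$ relative to
$(\X_S)$, with $\norm{G_Z} \les 8w_Z$. Suppose that each
$G^\La := \sum_{Z \subset \La} G_Z$ generates a contraction semigroup $\Sg^\La$.

Then $G := \sum_Z G_Z$, with domain $\X_0$, is a pregenerator of a contraction
semigroup $\Sg$, and
\begin{equation}\label{osc}
\dist\big(\Sg_t u, \X_{\Rx \setminus \{r\}}\big)
\les \norm{u}\sum\nolimits_{s \in S}(e^{16t\Gamma})_{rs},
\qquad u \in \X_S,\ S \fsubset \Rx.
\end{equation}
\end{lemma}

\begin{proof}
Put $p_r(u) := \dist(u, \X_{\Rx \setminus \{r\}})$, so that
$\norm{u - P_r u} \les 2p_r(u)$. Since $G_Z u = G_Z(u - \prod_{s \in Z}P_s u)$,
telescoping gives
\begin{equation}\label{GZ}
\norm{G_Z u} \les 16\,w_Z\sum\nolimits_{s \in Z} p_s(u).
\end{equation}
Let $u \in \X_S$ and $S \subset \La \fsubset \Rx$. Then $\Sg^\La_t u \in \X_\La$.
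For $r \in \La$, the operator $G' := G^{\La \setminus \{r\}} + G^{\{r\}}$ is bounded
and dissipative and leaves $\X_{\Rx \setminus \{r\}}$ invariant. Its semigroup
therefore does not increase $p_r$. The difference $G^\La - G'$ is the sum of the
$G_Z$ with $r \in Z \subset \La$ and $\#Z \ges 2$. Duhamel's formula
and~\eqref{GZ} give
\[
p_r(\Sg^\La_t u) \les p_r(u)
+ 16\int_0^t \sum\nolimits_{s \in \La}\Gamma_{rs}\,p_s(\Sg^\La_\tau u) \rd\tau.
\]
Let $\Gamma^\La$ be the truncation of $\Gamma$ to $\La$, and set
$v^\La(t) := e^{16t\Gamma^\La}\mathbf{1}_S$. This increases with $t$, and increases
to $v(t) := e^{16t\Gamma}\mathbf{1}_S$ as $\La \uparrow \Rx$. Iterating the finite
system of inequalities above, we find that
\begin{equation}\label{oscLa}
p_r(\Sg^\La_t u) \les \norm{u}\,v_r(t), \qquad r \in \Rx.
\end{equation}

Put $\vartheta(t) := 1 - 16Kt$ and $t_0 := 1/(32K)$. For $t \les t_0$,
\eqref{L} gives
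\[
\frac{\mathrm{d}}{\mathrm{d}t}\sum_{r \in \La} e^{\vartheta\ell(r)}v^\La_r
= 16\sum_{s \in \La} e^{\vartheta\ell(s)}v^\La_s
\Big(\sum_{r \in \La}\Gamma_{rs}e^{\vartheta(\ell(r) - \ell(s))} - K\ell(s)\Big)
\les 0.
\]
Hence $\sum_r e^{\ell(r)/2}v_r(t_0) \les \sum_{s \in S}e^{\ell(s)}$, and so
$\sum_r \ell(r)v_r(t_0) < \infty$. Single sites outside $\La$ contribute nothing to
$(G - G^\La)\Sg^\La_t u$. Thus, by~\eqref{GZ} and~\eqref{oscLa},
\[
\sup_{t \les t_0}\norm{(G - G^\La)\Sg^\La_t u} \les 16\norm{u}\sum_s v_s(t_0)
\sum\big\{ w_Z : s \in Z,\ \#Z \ges 2,\ Z \not\subset \La \big\}.
\]
The inner sum is at most $K\ell(s)$ and tends to zero as $\La \uparrow \Rx$. By
dominated convergence, so does the whole expression.

Let $f \in \X^*$ annihilate the range of $\id - G$. The derivative of
$e^{-t}f(\Sg^\La_t u)$ is then $e^{-t}f((G^\La - G)\Sg^\La_t u)$. Integrating over
$[0,t_0]$ and letting $\La \uparrow \Rx$ gives
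$\abs{f(u)} \les e^{-t_0}\norm{f}\norm{u}$. As $t_0$ does not depend on $u$, this
forces $f = 0$. Since $G$ is dissipative, it is a pregenerator by the
Lumer--Phillips theorem. The Trotter--Kato theorem gives
$\Sg^\La_t \to \Sg_t$ strongly, so~\eqref{osc} follows from~\eqref{oscLa}.
\end{proof}

\begin{thm}\label{thm: lattice}
Let $\phi$ be the structure map of an interaction satisfying~\eqref{L}.
\begin{itemize}
\item[(a)] $\phi$ generates a multiplier-valued flow $k$. In particular, the
closure of $\Lb$ generates a quantum Markov semigroup that has an Evans--Hudson
dilation.
\item[(b)] The flows $k^\La$ generated by the $\phi^\La$ satisfy
$\norm{(k^\La_t(a) - k_t(a))E_\xi} \to 0$ as $\La \uparrow \Rx$, for all
$a \in \Al$, $\xi \in \Fock$ and $t \ges 0$.
\item[(c)] If $a \in \Al_S$ with $S$ finite, and $b \in \Al$ commutes with
$\Al_{\Rx \setminus \{r\}}$, then
\[
\big\|[k_t(a), b \ot I]E_\Om\big\|^2
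\les 4\norm{a}^2\norm{b}^2\sum\nolimits_{s \in S}(e^{16t\Gamma})_{rs}.
\]
\end{itemize}
\end{thm}

\begin{proof}
(a) We use Lemma~\ref{lemma: Liggett} twice, the norm bounds coming
from~\eqref{norms}. First take $\X_S = \Al_S$, $P_r = \CE_r$ and $G_Z = \Lb_Z$.
This shows that $\Lb$ is a pregenerator, so $\phi$ generates a cocycle $k$.

Next take $\X = \Al \oth \Al$, with $\X_S$ the closure of $\Al_S \aot \Al_S$,
$P_r = \CE_r \ot \CE_r$ and $G_Z = \G_Z$. The formula for $\G_Z$ shows that it is
localised in $Z$. Each $G^\La$ is bounded, and is dissipative by
Lemma~\ref{lemma: diss} applied to $\phi^\La$. So $G$ is a pregenerator of a
contraction semigroup $\Sg$. Now $G$ extends $\G$ and is bounded on $\X_S$ for
finite $S$, so $\G$ has the same closure. Theorem~\ref{thm: main} applies.

(b) Each $k^\La$ is a flow, by~(a) for the truncated interaction. The Trotter--Kato
theorem gives strong convergence of the associated semigroups for $x, y \in \Til$.
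By~\eqref{cocycle} and totality,
$E^{\xi'}k^\La_t(a)E_\xi \to E^{\xi'}k_t(a)E_\xi$ in norm for all $a$, $\xi$ and
$\xi'$. Put $C := k_t(a)E_\xi$ and $C_\La := k^\La_t(a)E_\xi$. Multiplicativity
gives $C_\La^*C_\La \to C^*C$. Since $C$ is a norm limit of finite columns, also
$C^*C_\La \to C^*C$. Hence $\norm{C_\La - C} \to 0$.

(c) For a unit vector $u \in \init$ let $\be(a,a') := \om_u([a,b]^*[a',b])$. This is
a positive form of norm at most $4\norm{b}^2$ that vanishes on
$\X_{\Rx \setminus \{r\}}$. With $y = 0$ in Lemma~\ref{lemma: Ito},
\[
\be^\infty_t[a] = \norm{[k_t(a), b \ot I]\,u \ot \Om}^2
\quad\text{and}\quad
\be^\infty_t = \be + \int_0^t \be^\infty_s\G \rd s.
\]
The second identity extends to the domain of the closure of $\G$. For $z$ in that
domain, $s \mapsto \be^\infty_s(\Sg_{t-s}z)$ therefore has zero derivative. Thus
$\be^\infty_t = \be \circ \Sg_t$, and the result follows from~\eqref{osc} applied
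to $a^* \ot a$.
\end{proof}

For spin systems the hypothesis can be put in terms of the semigroup generator
alone.

\begin{cor}\label{cor: spin}
Let $\Al = \bigotimes_{r \in \Rx}\mathrm{M}_{n_r}(\Comp)$. For each $Z$ let
$\Psi_Z$ be the generator of a unital completely positive semigroup on $\Al_Z$, and
suppose that
\[
\sup_r \sum_{Z \ni r,\ \#Z \ges 2}\#Z\,\norm{\Psi_Z} < \infty.
\]
Then $\sum_Z \Psi_Z \ot \id$, with domain $\Al_0$, is a pregenerator of a semigroup
that has an Evans--Hudson dilation.
\end{cor}

\begin{proof}
Write $\Psi_Z$ in Lindblad form, with Hamiltonian $H$ and column of jump operators
$L$, all chosen traceless. Let $\de(a) := (a \ot I)L - La$. For a unitary
$u \in \Al_Z$, \eqref{carre} gives $\norm{\de(u)}^2 \les 2\norm{\Psi_Z}$. Averaging
over the unitary group gives $L = \int (u^* \ot I)\de(u) \rd u$ and
$H = \int u^*[u,H] \rd u$. Hence $\norm{L}^2 \les 2\norm{\Psi_Z}$ and
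$\norm{H} \les \norm{\Psi_Z} + 2\norm{L}^2$. Using one index $q$ for each $Z$, we
obtain an interaction with $w_Z \les 7\norm{\Psi_Z}$.
\end{proof}

\begin{rem}
The jump operators need not be strictly local. For a spin system on $\Int^d$ they
may be the translates of any $L = \sum L_X$ with $L_X \in \Al_X$ and
$\sum (\#X)^2\norm{L_X} < \infty$, since then
\[
\sum_{Z \ni r}\#Z\,w_Z = \sum_{X,Y}\#(X \cup Y)^2\norm{L_X}\norm{L_Y} < \infty.
\]
This is the setting of~\cite{Matsui} and~\cite{GSS}, with no algebraic restriction
on $L$.
\end{rem}

\section{Explosion and the failure of multiplicativity}
\label{sec: explosion}

In this section we show that both conditions of Theorem~\ref{thm: general} can
fail. The following lemma identifies the defect with a probability of explosion. It
needs no core hypothesis.

\begin{lemma}\label{lemma: chain}
Let $k$ be a cocycle solving~\eqref{QSDE}, let $\om$ be a state, and set
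$N := \{b \in \Al : \om T_t(b^*b) = 0 \text{ for all } t\}$. Let $(a_\si)$ be a
countable family in $\Al_0$ such that, for all $\si$, $i$ and $t$,
\[
\om T_t(a_\si^*a_\si) = 1, \qquad
\Lb(a_\si) \in z_\si a_\si + N, \qquad
\de_i(a_\si) \in c_{i,\si}\,a_{i\cdot\si} + N,
\]
for indices $i\cdot\si$ and scalars satisfying
$-2\re z_\si = \sum_i\abs{c_{i,\si}}^2$. Consider the minimal Markov chain that
jumps from $\si$ to $i\cdot\si$ at rate $\abs{c_{i,\si}}^2$. Then
$D_{\om,t}[a_\si]$ is the probability that this chain, started at $\si$, has
exploded by time $t$.
\end{lemma}

\begin{proof}
Take $\be = \wt{\om}$ and $y = 0$ in Lemma~\ref{lemma: Ito}, and put
$f_n(t,\si) := \be^n_t[a_\si]$. By~\eqref{V}, the elements of $N$ are null for
every $\be^n_t$. Thus $f_0 = 0$, $f_{n+1}(0,\si) = 1$ and
\[
\partial_t f_{n+1}(t,\si) = \sum\nolimits_i \abs{c_{i,\si}}^2
\big(f_n(t, i\cdot\si) - f_{n+1}(t,\si)\big).
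\]
These equations determine the $f_n$, and they are satisfied by the probability of
making fewer than $n$ jumps by time $t$. Since
$D_{\om,t}[a_\si] = 1 - \lim_n f_n(t,\si)$, the result follows.
\end{proof}

Realise the CAR algebra as $\bigotimes_{n \ges 1}\mathrm{M}_2(\Comp)$, with
anticommuting Pauli matrices $\mathsf{x}_n$ and $\mathsf{z}_n$ at site $n$. Given
$c_n > 0$, consider the interaction with $H_Z = 0$, $\noise_n = \Comp$,
\begin{equation}\label{model}
\pi_n(a) := \mathsf{x}_n a\,\mathsf{x}_n \quad\text{and}\quad
L_{n,\{n,n+1\}} := \tfrac12\sqrt{c_n}\,\mathsf{z}_n\mathsf{z}_{n+1},
\end{equation}
all other $L_{n,X}$ being zero.

\begin{thm}\label{thm: counter}
The structure map of the interaction~\eqref{model} satisfies the hypotheses of
Theorem~\textup{\ref{thm: LW}}, for every sequence $(c_n)$. If $c_n = O(n)$ then it
generates a flow. If $\sum 1/c_n < \infty$ then, in any representation of $\Al$,
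$k_t$ is not multiplicative for any $t > 0$.
\end{thm}

\begin{proof}
We have $\Lb(a) = \frac14\sum c_n(u_n^*au_n - a)$, where
$u_n := \mathsf{x}_n\mathsf{z}_n\mathsf{z}_{n+1}$. Finite products of Pauli
matrices span $\Al_0$ and are eigenvectors of $\Lb$ with nonpositive eigenvalues.
Thus $(\id - \Lb)\Al_0 = \Al_0$, so the dissipative operator $\Lb$ is a
pregenerator. This proves the first assertion. The second is
Theorem~\ref{thm: lattice} with $\ell(n) = n$.

For the third, note that $\Lb(\mathsf{z}_n) = -\frac12 c_n\mathsf{z}_n$,
$\de_n(\mathsf{z}_n) = -\sqrt{c_n}\,\mathsf{z}_{n+1}$, and
$\de_m(\mathsf{z}_n) = 0$ for $m \neq n$. Lemma~\ref{lemma: chain} applies to every
state $\om$, the chain being the pure birth process with rates $c_n$. When
$\sum 1/c_n < \infty$ this process explodes before any given time $t > 0$ with
positive probability, so $D_{\om,t}[\mathsf{z}_1] > 0$.
\end{proof}

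\begin{rems}
(i) Multiplicativity can also fail with one-dimensional noise. On the trigonometric
polynomials in $C(\mathbb{T})$ there is a structure map with no gauge part given by
$\Lb z^n = -\frac12 n^2z^n$ and $\de z^n = nz^{n+1}$. The corresponding birth
process has rates $n^2$, so no flow solves~\eqref{QSDE}. As this example shows, the
obstruction concerns the structure map and not just the semigroup, which here is
that of Brownian motion.

(ii) Theorem~3.1 of~\cite{DGS} (we refer to the arXiv version) asserts
multiplicativity for cocycles on a tracial algebra whose semigroup is analytic on
$L^2$ and whose matrix elements obey an $L^1$-estimate. In the
model~\eqref{model}, $T$ is trace-symmetric, $\Al_0$ is an invariant core, and all
entries of $\phi$ other than $\Lb$ are bounded on $L^1$. The estimate, for initial
vectors in $\Al$, then follows by bounded perturbation. So these conditions do not
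exclude explosion. The difficulty lies in the last lemma of Section~2
of~\cite{DGS}, which states that $(A+B)(\mathcal{D})$ is total whenever
$\mathcal{D}$ and $A(\mathcal{D})$ are total and $\norm{Bx} < \norm{Ax}$ on
$\mathcal{D}$. This fails for the standard basis of $l^1$, with $A = I$ and
$Be_n = -p_ne_{n+1}$, when $0 < p_n < 1$ and $\prod p_n > 0$: the functional
$e_n \mapsto \prod_{m \ges n}p_m$ annihilates the range of $A + B$.
\end{rems}

\begin{example}
Condition~(a) of Theorem~\ref{thm: general} can fail even for a bounded structure
map. Let $\Al = \Al_0$ be the algebra of convergent sequences, acting on
$l^2(\Nat)$, with evaluations $\om_n(a) = a_n$ for $n \les \infty$. Let $p_n$ be the
projection onto $\Comp(d_1 + d_{n+1})$, so that
$p := \bigoplus p_n \in \Al \otm B(\noise)$. Put
$\pi(a) := a_1p + a_\infty(1-p)$ and $\phi(a) := 0 \oplus (\pi(a) - a \ot I)$.
Theorem~\ref{thm: LW} applies to this structure map. For $y = d_1$ we have
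$\Lb^y(a) = \frac12(a_1 + a_\infty)1 - a$, so
$\om R^y = \frac12\om + \frac14(\om_1 + \om_\infty)$. For $a = (1,0,0,\dots)$, the
value of $\de^y(a)$ at $n \ges 2$ is $\frac12(d_1 + d_{n+1})$. Hence
$\wt{\om}_\infty[\de^y a] = \frac14$, whereas
$\om_\infty(\de^y(a)^*\de^y(a)) = \frac12$. Thus~(a) fails for every $\om$, and the
cocycle is not a flow.
\end{example}

\section{The quantum exclusion process}
\label{sec: exclusion}

We finish with the model of~\cite{Reb}, as formulated in Section~8 of~\cite{LW}.
Let $\Al$ be the CAR algebra over a countable set $\Rx$, with annihilators $b_r$
generating $\Al_0$. It acts on the Fermi Fock space $\init$, which has orthonormal
basis $(e_\si)_{\si \fsubset \Rx}$ and vacuum $e := e_\emptyset$. Given amplitudes
$\al_{r,s} \in \Comp$ and energies $h_r \in \mathbb{R}$, put
$t_q := \al_{r,s}b_s^*b_r$ for $q = (r,s)$. The structure map $\phi$ has no gauge
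part, and
\[
\de_q(a) = [t_q, a], \qquad
\Lb(a) = \I\sum_r h_r[b_r^*b_r, a]
+ \sum_q\big(t_q^*at_q - \tfrac12 t_q^*t_qa - \tfrac12 at_q^*t_q\big).
\]

\begin{thm}\label{thm: excl1}
For arbitrary energies, $\phi$ generates a multiplier-valued flow in each of the
following cases.
\begin{itemize}
\item[(a)] $\sup_r\sum_s\big(\abs{\al_{r,s}}^2 + \abs{\al_{s,r}}^2\big) < \infty$.
\item[(b)] $\Rx = \Int^d$ and
$\abs{\al_{r,s}}^2 \les C(1 + \abs{r})e^{-\kappa\abs{r-s}}$ for some
$C, \kappa > 0$.
\end{itemize}
\end{thm}

\begin{proof}
Take $H_{\{r\}} = h_rb_r^*b_r$, $\pi_q = \id$ and $L_{q,\{r,s\}} = -t_q$. Then
$\Gamma_{rs} = \abs{\al_{r,s}}^2 + \abs{\al_{s,r}}^2$ for $r \neq s$, and
$\Gamma_{rr} = \sum_{s \neq r}\Gamma_{rs}$. Condition~\eqref{L} holds with
$\ell = 1$ in case~(a), and with $\ell(r) = 1 + \kappa\abs{r}/2$ in case~(b).
\end{proof}

\begin{rem}
Example~8.3 of~\cite{LW} assumes finite range and
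$\abs{\al_{r,s}}^2 = O(\abs{r}^{2-d})$, which excludes constant amplitudes when
$d \ges 3$. It falls under~(b), so all the cocycles constructed there are flows.
\end{rem}

Theorem~8.1 of~\cite{LW} gives a cocycle whenever $\Lb$ is a pregenerator and the
amplitudes have \emph{finite valency}, meaning that each site occurs in only
finitely many nonzero $\al_{r,s}$. In that generality the answer is as follows.

\begin{thm}\label{thm: excl2}
Suppose that the amplitudes have finite valency and that $\Lb$ is a pregenerator.
Then the following are equivalent.
\begin{itemize}
\item[(i)] The cocycle $k$ generated by $\phi$ is a flow on $\Al \subset B(\init)$.
\item[(ii)] The classical exclusion process with rates $\abs{\al_{r,s}}^2$ does not
explode from any finite configuration.
\item[(iii)] $k_t(a) = U_t(a \ot I)U_t^*$ for unitaries $U_t$ on $\init \ot \Fock$.
\end{itemize}
\end{thm}

\begin{proof}
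Let $\om := \om_e$. Write $t_x := t_q$ for $x = d_q$, and $t_0 := 0$. Since
$t_qe = t_q^*e = 0$, for $a \in \Al_0$ we have $\de_q(a)e = t_qae$ and
$\phi_{x,y}(a)e = K_{x,y}ae$, where
\[
K_{x,y} := \I\sum h_rb_r^*b_r - \tfrac12\sum t_q^*t_q + t_x - t_y^* - \chi(x,y)
\quad\text{on } \Al_0e.
\]
In particular $\om\phi_{x,y} = -\chi(x,y)\om$. As $\Al_0$ is a core,
\begin{equation}\label{inv}
\om\Pg^{x,y}_t = e^{-t\chi(x,y)}\om, \qquad x, y \in \Til.
\end{equation}
Choose $a_\si \in \Al_0$ with $a_\si e = e_\si$. The operator $K_{0,0}$ is
diagonal, and each $t_qe_\si$ is a multiple of a basis vector. Since
$\om T_t = \om$, Lemma~\ref{lemma: chain} applies with $N = \{b : be = 0\}$. The
chain is the classical exclusion process, apart from jumps that leave the
configuration unchanged, which do not affect explosion. The $a_\si$ span $\Al_0$
modulo $N$, so~(ii) holds if and only if $D_{\om,t} = 0$ for all $t$. Thus~(i)
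implies~(ii). Clearly~(iii) implies~(i).

Assume~(ii). Here $\pi^y = \id$, so by~\eqref{inv}
Proposition~\ref{propn: vacuum} applies to $\Sigma = \{\om\}$. By~\eqref{vector}
and polarisation,
\[
k_t(a)k_t(b)(e \ot \xi) = k_t(ab)(e \ot \xi), \qquad a, b \in \Al,\ \xi \in \Fock.
\]
Also~\eqref{inv} and~\eqref{cocycle} give
$\ip{e \ot \xi'}{k_t(a)e \ot \xi} = \om(a)\ip{\xi'}{\xi}$. Therefore
$U_t : ae \ot \xi \mapsto k_t(a)(e \ot \xi)$ defines an adapted isometry with
$k_t(a)U_t = U_t(a \ot I)$.

To see that $U_t$ is unitary we use time reversal, as in the theory of operator
cocycles (\cite{Fagnola}). By~\eqref{cocycle}, for $f, g \in \Step$ the operator
$E^{\varpi(f_{[0,t[})}U_tE_{\varpi(g_{[0,t[})}$ is a time-ordered product of the
contractive $C_0$-semigroups $P^{x,y}_s : ae \mapsto \Pg^{x,y}_s(a)e$. The range of
$I - K_{x,y}$ is $(\id - \phi_{x,y})(\Al_0)e$, which is dense, so $K_{x,y}$ is a
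pregenerator of $P^{x,y}$.

Now replace $(\al, h)$ by $(-\al, -h)$, and mark the new objects with a prime. The
conjugate-linear automorphism of $\Al$ fixing each $b_r$ intertwines $\Lb$ and
$\Lb'$. So $\Lb'$ is a pregenerator, and~(ii) is unchanged. We thus obtain
isometries $U'_t$. Since $K'_{x,y} \subset K_{y,x}^*$ and both operators are
pregenerators, $P'^{\,x,y}_s = (P^{y,x}_s)^*$. Comparing ordered products gives
$U'_t = J_tU_t^*J_t$, where $J_t$ is the unitary on $\Fock$ that reverses time on
$[0,t[$. Hence $U_t^*$ is isometric, and~(iii) holds.
\end{proof}

\begin{example}
The linear growth in Theorem~\ref{thm: excl1}\,(b) is optimal in every dimension.
Label the sites $(n,0,\dots,0)$ by $n \ges 1$. Let
$\abs{\al_{n,n+1}}^2 = n^{1+\ep}$ with $\ep > 0$, and let all other amplitudes
vanish. Suppose that $k$ is any cocycle solving~\eqref{QSDE}. We have
$\Lb(\sum_{m \les n}b_m^*b_m) \les 0$, and $\Lb(b_r^*b_r) = 0$ at the unlabelled
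sites. So $\om_eT_t$ vanishes on every $b_r^*b_r$, and hence equals $\om_e$.
Lemma~\ref{lemma: chain} applies as in the last proof. A single particle at site
$1$ performs an explosive birth process, so $k$ is not multiplicative. Thus no flow
solves~\eqref{QSDE} on Fermi Fock space.
\end{example}

\end{document}
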